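\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ball}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\bn}{\mathbf n}
\newcommand{\oH}{\overline H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nit}{\medskip\noindent}
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Curvature effect in random flows: slowdown of turbulent flame speeds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

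\begin{abstract}
Flame curvature is expected to lower the turbulent flame speed. For the G-equation, proofs have been confined to shear flows and to fluids nearly at rest. We prove the slowdown, at small Markstein number, in every dimension and at every flow intensity for periodic incompressible random flows that renew in time and are statistically homogeneous, reversible and nondegenerate. The main examples are Gaussian flows without helicity. Along every rational direction the speed drops by at least a constant times the Markstein number, and this order is sharp for bounded flows. The proof bounds the loss of speed from below by an average of the curvature over the points where the flame touches a flame running backward in time. Time reversal forces this average to be positive.
\end{abstract}

{\bf AMS Subject Classification:} 35B27, 35R60, 53E10, 76M50, 80A25.

\medskip
{\bf Key Words:} G-equation, Markstein number, renewing flows, time reversal.

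\section{Introduction}

A premixed flame burns more slowly where it bulges into the fresh gas, and faster where it lags behind. Markstein \cite{Mar} modeled this by the local burning velocity
$$
s_l=1-d\,\kappa .
$$
Here $d\ge0$ is the Markstein number and $\kappa$ is the sum of the principal curvatures of the front, positive for a burnt ball. If $V$ is the fluid velocity and $\{G\le0\}$ is the burnt region, one obtains the curvature G-equation \cite{P2000}
\begin{equation}\label{ge}
\cL_dG:=G_t+V(x,t)\cdot DG+|DG|-d\,|DG|\operatorname{div}\Big(\frac{DG}{|DG|}\Big)=0 .
\end{equation}
The large time speed of an initially planar front is the turbulent flame speed. A wrinkled front has both convex and concave parts, so the net effect of the last term is not evident.

\nit{\bf Q1:} {\it Does the curvature term lower the turbulent flame speed?}

\medskip
The combustion literature says that it does \cite{Ron,CWL}. The first proof is due to Lyu, Xin and Yu \cite{LXY}. They showed that the speed is strictly decreasing in $d$ for steady planar shear flows, and they treated very weak flows in higher dimensions by an expansion. For three dimensional shear flows, a comparison with the inviscid speed in the direction of the flow is given in \cite{MMTXY}. For cellular flows, the speed was shown to exist in \cite{GLXY}, where its dependence on $d$ is left as a main open question. The last two papers use the law $s_l=(1-d\kappa)_+$. With the Laplacian in place of curvature, slowdown in strong cellular flows was proved in \cite{LiuXY}. See \cite{XYR} for a survey.

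In a shear flow the front remains a graph. A turbulent flow is unsteady and folds the front, which then changes its topology.

\nit{\bf Q2:} {\it Is there a mechanism that forces the slowdown in strong, unsteady, multidimensional flows?}

\medskip
We show that statistical reversibility is such a mechanism.

\subsection{Slow-down in Renewing Flows}

Let $n\ge2$, and fix a renewal time $\tau>0$. We consider
$$
V(x,t)=V_k(x,t-k\tau)\qquad\text{for }k\tau\le t<(k+1)\tau ,
$$
where $V_0,V_1,\dots$ are independent, identically distributed, smooth, divergence free fields on $\T^n\times[0,\tau]$. Write $\|V_k\|=\sup_t\|V_k(\cdot,t)\|_{C^2}$. We always assume that $\E e^{\lambda\|V_0\|}<\infty$ for every $\lambda$. No smallness is required.

An {\it extremal} is a characteristic of the inviscid equation:
\begin{equation}\label{char}
\dot\gamma=V(\gamma,t)+\xi/|\xi|,\qquad \dot\xi=-DV(\gamma,t)^{\top}\xi,\qquad \xi\ne0 .
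\end{equation}
Our structural assumptions are the following.
\begin{itemize}
\item[(A1)] {\it Homogeneity.} For each $z\in\R^n$, $V_0(x+z,t)$ has the same law as $V_0$.
\item[(A2)] {\it Reversibility.} $V_0^*(x,t):=V_0(-x,\tau-t)$ has the same law as $V_0$.
\item[(A3)] {\it Nondegeneracy.} For some $N_0$, with positive probability, the map
$$
(\gamma(0),\xi(0))\longmapsto[\xi(0):\xi(\tau):\dots:\xi(N_0\tau)]
$$
embeds $\T^n\times S^{n-1}$ into the projective space of $\R^{n(N_0+1)}$.
\end{itemize}
Condition (A3) says that an extremal can be recognized from its momenta at the renewal times. It is a condition on the support of the law, and Theorem \ref{main2} gives a simple criterion. A unit vector is called {\it rational} if it is a multiple of an integer vector.

\begin{theo}\label{main1}
Assume (A1)--(A3). Let $p$ be a unit vector, and let $G$ be the viscosity solution of (\ref{ge}) with $G(x,0)=p\cdot x$.

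(1) For every $d\ge0$, the limit
$$
\oH_d(p)=\lim_{t\to\infty}\frac1t\max_{x}\big(p\cdot x-G(x,t)\big)
$$
exists almost surely and is deterministic.

(2) {\bf (Slowdown).} If $p$ is rational, there are $c,d_0>0$ such that
$$
\oH_d(p)\le\oH_0(p)-c\,d\qquad\text{for }0<d<d_0 .
$$

(3) If $p$ is rational and $\|V_0\|$ is bounded, there is $C$ such that for small $d$, almost surely,
$$
\liminf_{t\to\infty}\frac1t\min_x\big(p\cdot x-G(x,t)\big)\ge\oH_0(p)-C\,d .
$$
\end{theo}

The number $\oH_d$ is the speed of the leading edge. So (2) bounds the speed of every part of the front, and $\oH_d$ is the effective burning velocity whenever the latter exists. For $d=0$ it does exist, by Lemma \ref{width}; see \cite{CNS,XY,BIN} for the inviscid theory. The theorem also holds with the cutoff $(\cdot)_+$ and with a strain term (Remark \ref{strain}). We do not prove monotonicity in $d$, and we leave large $d$ and irrational directions open.

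The substance of the theorem is (2), and the idea is as follows. A small change of the front matters in the long run only where the burnt region $A(t)$ touches the set $B(t)$ of points from which a distant target can be ignited. The two sets do not cross there, so their curvatures satisfy $\kappa_A+\kappa_B\ge0$. Now $B(t)$ is a flame running backward in time, and (A2) exchanges it with $A(t)$. Hence $\kappa_A$ has nonnegative mean at the contact points. These points play the role of the leading points of combustion theory \cite{AL}.

The difficulty is that the fronts converge only as sets when $d\to0$, while curvature is a second order quantity. The key step, Lemma \ref{key}, shows that the averaged curvature at contact cannot be lost in this limit.

Pairing forward and backward solutions, and using an embedding condition to make their contact unique and nondegenerate, are ideas from the theory of the randomly forced Burgers equation \cite{IK,KZ}. The form of (A3) recalls Takens' delay embeddings. We also use the blow-up method of Fonseca and M\"uller \cite{FM}.

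\subsection{Gaussian Flows}

\begin{theo}\label{main2}
Assume (A1), and suppose that $4\tau^2$ is not an integer. Suppose that the support of the law of $V_0$, for the norm $\|\cdot\|$, contains the waves $\epsilon a\sin(2\pi k\cdot x)$ for all $k\in\Z^n$ with $0<|k|<3$, all unit vectors $a\perp k$, and all small $\epsilon>0$. Then (A3) holds.

In particular, for such $\tau$, Theorem \ref{main1} applies to
$$
V_0(x)=\sum_{k\ne0}\big(a_k\cos2\pi k\cdot x+b_k\sin2\pi k\cdot x\big),
$$
where all $a_k,b_k$ are independent centered Gaussian vectors in $k^\perp$, and $a_k,b_k$ have a common covariance that decays rapidly in $k$ and is nondegenerate on $k^\perp$ for $|k|<3$.
\end{theo}

The intensity and the spectrum are otherwise arbitrary. Sections 2 and 3 prove the two theorems.

\section{Proof of Theorem \ref{main1}}

We write $C$ for constants and $M$ for random constants with finite moments of all orders. A typical $M$ is $C\exp(C\max\|V_k\|)$, the maximum being over a bounded number of indices. $\Ball_r$ is the closed ball of radius $r$ about $0$.

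\subsection{Fronts and Paths}

Fix a rational $p$, and put $\Gamma=\Z^n\cap p^\perp$ and $\Pi=\{p\cdot x\le0\}$. The channel $\R^n/\Gamma$ has a compact cross section. Volumes and areas in it, and in the larger quotients used below, are divided by the area of this cross section.

Let $\cF$ be the family of nonempty closed sets $A\subset\R^n$ such that
$$
h(A):=\sup_Ap\cdot x<\infty,\qquad A+k\subset A\quad\text{for all }k\in\Z^n\text{ with }p\cdot k\le0 .
$$
Put $\widehat A=A-h(A)p$. The space $\cF_0=\{A\in\cF:h(A)=0\}$ is compact and metrizable for Kuratowski convergence. The width $W(A)$ is the least $w\le\infty$ with $\Pi-wp\subset\widehat A$. When it is finite, define the mean height
$$
m(A)=\int_{\R^n/\Gamma}(1_A-1_\Pi)\,dx\ \in[h(A)-W(A),\,h(A)] .
$$

For $A\in\cF$ of finite width, let $S^d_tA$ be its level set evolution under (\ref{ge}), and let $S^d=S^d_\tau$. We use these standard facts \cite{BSS,Giga}.
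\begin{itemize}
\item[(F1)] The evolution preserves inclusion, has the semigroup property, and commutes with integer translations. The track $\{(x,t):x\in S^d_tA\}$ is closed. Each point of $S^d_tA$, $t>0$, is a limit of points of $S^d_{t'}A$ as $t'\uparrow t$.
\item[(F2)] Let $(x,t)$ lie on the track, with $t>0$. If a smooth $\phi$ vanishes at $(x,t)$, has $D\phi(x,t)\ne0$, and is nonpositive on the nearby part of the track up to time $t$, then $\cL_d\phi(x,t)\ge0$.
\item[(F3)] If $A_j\to A$, $d_j\to0$ and $t_j\to t$, then every limit point of the sets $S^{d_j}_{t_j}A_j$ lies in $S^0_tA$.
\end{itemize}

A {\it path} is a Lipschitz curve with $|\dot\gamma-V(\gamma,t)|\le1$. For any $A\in\cF$, $S^0_tA$ is the set of endpoints at time $t$ of paths from $A$. We also allow paths and extremals to make finitely many prescribed jumps in position, with $\xi$ continuous. By Pontryagin's principle, a path that is not an extremal can be perturbed so as to realize all nearby endpoints and jumps.

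A closed set is {\it $r$-regular} if each of its boundary points lies on a closed ball of radius $r$ contained in the set. We always take $r\le1$. The next lemma is a form of the interior sphere property of attainable sets \cite{CF}.

\begin{lem}\label{ball}
Let $(\gamma,\xi)$ be an extremal on $[t_0,t_1]$, where $\tau\le t_1-t_0\le C$. Suppose that a bounded number of times $s_i\in[t_0,t_1]$ and vectors $a_i$ satisfy
$$
\sum\xi(s_i)\cdot a_i>M|\xi(t_0)|\sum|a_i|^2 .
$$
Then some non-extremal path has the same endpoints as $\gamma$ and makes the additional jumps $a_i$ at the times $s_i$. In particular, the set reached from a closed set during $[t_0,t_1]$ is $1/M$-regular.
\end{lem}

\noindent Proof: Let $Y$ be a fundamental matrix of $\dot Y=DV(\gamma,t)Y$, so that $Y^\top\xi$ is constant. Put $\ell=t_1-t_0$ and
$$
\eta(t)=Y(t)\sum_i\Big(1_{\{t>s_i\}}-\frac{t-t_0}{\ell}\Big)Y(s_i)^{-1}a_i .
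$$
The curve $\gamma+\eta$ has the required jumps and endpoints. Its velocity relative to the fluid is $\xi/|\xi|+\beta$, where $\beta=-\ell^{-1}Y(t)\sum Y(s_i)^{-1}a_i+O(|a|^2)$. The square of its length is
$$
1-\frac{2}{\ell|\xi(t)|}\sum\xi(s_i)\cdot a_i+O(|a|^2),
$$
which is less than $1$ for a suitable $M$. For the last claim, a boundary point is the endpoint of an extremal, and we use a single jump at $t_1$. \qed

We record an elementary covering fact. Suppose that each point of a closed set $\Sigma\subset\R^q$ lies on the boundary of an open ball of radius $r$ disjoint from $\Sigma$. Sort the points by cubes of side $r/C$ and by the approximate direction of the ball. Each class lies on a $1$-Lipschitz graph. Hence
\begin{equation}\label{cover}
\text{in each unit cube, $\Sigma$ is covered by $Cr^{-q}$ graphs of $1$-Lipschitz functions.}
\end{equation}
This applies to the boundary of an $r$-regular set. In particular, for $r$-regular $A\in\cF$ of finite width,
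\begin{equation}\label{layer}
m(A+\Ball_\epsilon)-m(A)\le Cr^{-n}(1+W(A))\,\epsilon\qquad\text{for all }\epsilon>0 .
\end{equation}

The isoperimetric argument in the next lemma goes back to \cite{CNS}.

\begin{lem}\label{width}
There is $t_*=t_*(n)$ such that $W(S^0_tA)\le2t(1+\sup_{[0,t]}|V|)$ for all $A\in\cF$ and $t\ge t_*$.
\end{lem}

\noindent Proof: Let $v(t)$ be the volume of the subset of $\T^n$ reached from a point. It is positive for $t>0$ and nondecreasing. Incompressibility and the isoperimetric inequality give $v'\ge c_n\min(v,1-v)^{1-1/n}$ a.e., so $v>1/2$ after a time $t_*/2$. The same holds backward in time. Thus any two points of $\T^n$ are joined by a path on $[0,t]$.

Put $b=t(1+\sup|V|)$, and let $p\cdot y\le h(A)-b$. A highest point of $A$ is joined to some $y+k$ with $k\in\Z^n$, and necessarily $p\cdot k\ge0$. Hence $y\in S^0_tA$. Finally, $h(S^0_tA)\le h(A)+b$. \qed

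Given a target $B$ with $-B\in\cF$, let $B(t)$ be the set of points from which a path on $[t,\tau]$ leads to $B$.

\begin{lem}\label{avoid}
Suppose that $B(t)$ is $r$-regular for all $t\in[0,\tau]$. Let $0\le t<t'\le\tau$. If $S^d_{t'}A$ meets $B(t')$, then some path on $[t,\tau]$ starts in $S^d_tA$ and ends within $Mr^{-1}d\,(t'-t)$ of $B$.
\end{lem}

\noindent Proof: We may assume $d>0$. Let $\rho(s)=\dist(S^d_sA,B(s))$. Let $\rho_*$ solve
$$
\rho_*'=-\|V_0\|\rho_*-nd/r,\qquad \rho_*(t')=\epsilon>0 .
$$
We claim that $\rho(t)\le\rho_*(t)$. Otherwise, by (F1), there is a first time $s_1\in(t,t']$ with $\rho(s_1)=\rho_*(s_1)$, and $\rho>\rho_*$ on $[t,s_1)$. Let $x_1\in S^d_{s_1}A$ and $y_1\in B(s_1)$ realize the distance, and put $\nu=(y_1-x_1)/\rho(s_1)$. The interior ball at $y_1$ has center $y_1+r\nu$.

Solve $\cL_0\psi=0$ near $(y_1,s_1)$ by characteristics, with $\psi(x,s_1)=r-|x-y_1-r\nu|$. Locally $\{\psi(\cdot,s)\ge0\}\subset B(s)$ for $s\le s_1$. Thus (F2) applies to $\phi(x,s)=\psi(x+\rho_*(s)\nu,s)$ at $(x_1,s_1)$, and gives
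$$
0\le\rho_*'+\big(V(x_1,s_1)-V(y_1,s_1)\big)\cdot\nu+(n-1)d/r<0 .
$$
This proves the claim. Letting $\epsilon\to0$, we get $\rho(t)\le Mr^{-1}d(t'-t)$. Now start from the point of $S^d_tA$ nearest to $B(t)$, use the relative velocity that steers the neighboring point of $B(t)$ to $B$, and apply Gronwall's inequality. \qed

\subsection{The Reversal Argument}

\noindent{\bf Proof of (1).} Let $\mu(t)=\max_x(p\cdot x-G(x,t))$. Since $G(\cdot,k\tau)\ge p\cdot x-\mu(k\tau)$, the comparison principle shows that $\mu(k\tau)$ is a subadditive process. Also $|\mu(t)|\le\int_0^t(1+\sup_x|V|)$, and $\mu$ increases at rate at most $1+\sup_x|V|$. Kingman's theorem gives (1), with $\oH_d=\inf_k\E\mu(k\tau)/(k\tau)$. By integer translations, $h(S^d_t\Pi)\le\mu(t)\le h(S^d_t\Pi)+1$. In particular,
\begin{equation}\label{king}
\E\,h(S^d_{k\tau}\Pi)\ge k\tau\oH_d-1 .
\end{equation}

\nit{\bf Proof of (2).} It suffices to show that every sequence $d_j\to0^+$ has a subsequence along which $\liminf(\oH_0-\oH_{d_j})/d_j>0$.

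\nit{\bf Step 1: A stationary front.} Curvature can erase thin parts of a set, so we enlarge the evolution slightly:
$$
R^dA=S^dA\cup\{x:x+\Ball_{\delta(d)}\subset S^0A\},\qquad\delta(d)=1/|\log d| .
$$
By (F3) and the regularity in Lemma \ref{ball}, $A_j\to A$ in $\cF_0$ implies $R^{d_j}A_j\to S^0A$. The heights $h$ converge as well.

Let $A^j_k$ be obtained from $\Pi$ by applying $R^{d_j}$ with the flows $V_0,\dots,V_{k-1}$ in turn. Then $A^j_k\supset S^{d_j}_{k\tau}\Pi$, and by (A1) the sets $\widehat{A^j_k}$ form a Markov chain in $\cF_0$. Let $\pi_j$ be the average of their laws over $0\le k<\ell_j:=\lceil d_j^{-2}\rceil$. Along a subsequence, $\pi_j\to\pi$. By the convergence just noted, $\pi$ is invariant under $A\mapsto\widehat{S^0A}$.

A set of law $\pi$ can therefore be realized as the result of running an independent copy of the inviscid evolution for any fixed number of steps. By Lemmas \ref{ball} and \ref{width}, its width is at most $M$, and it stays $1/M$-regular during any bounded time of further inviscid evolution.

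\nit{\bf Step 2: A formula for the loss of speed.} Let $\tilde A$ have law $\pi$ and be independent of the flow. For deterministic $A\in\cF$, define
$$
\Phi(A)=\E\,m(A+\tilde A),
$$
where $+$ is the Minkowski sum. Since $W(A+\tilde A)\le W(\tilde A)$, we have $h(A)-C\le\Phi(A)\le h(A)$.

A point $w$ lies in $S^0A+\tilde A$ exactly when a path $\gamma$ joins $A$ to $w-\tilde A$. Equivalently, $w-\gamma(\tau-t)$ is a path from $\tilde A$ to $w-A$ for the flow $V_0(w-x,\tau-t)$. This flow has the law of $V_0$. Hence $w$ lies in $S^0A+\tilde A$ and in $A+S^0\tilde A$ with the same probability. Integrating in $w$ and using the invariance of $\pi$, we get $\E\Phi(S^0A)=\Phi(A)+\E h(S^0\tilde A)$. Iteration from $\Pi$ identifies the constant:
\begin{equation}\label{harm}
\E\,\Phi(S^0A)=\Phi(A)+\tau\oH_0 .
\end{equation}

By Skorokhod's theorem, choose $A_j$ of law $\pi_j$ and $A$ of law $\pi$, independent of $\tilde A$ and of the flow, with $A_j\to A$ almost surely. Set
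$$
\Delta_j=\E\big[m(S^0A_j+\tilde A)-m(R^{d_j}A_j+\tilde A)\big].
$$
Summing the increments of $\E\Phi(A^j_k)$ gives $\E\Phi(A^j_{\ell_j})=\ell_j(\tau\oH_0-\Delta_j)$. Together with (\ref{king}), this yields
\begin{equation}\label{loss}
\tau(\oH_0-\oH_{d_j})\ge\Delta_j-Cd_j^2 .
\end{equation}

\nit{\bf Step 3: Curvature at contact.} Write $A(t)=S^0_tA$. We say that $A$ has {\it simple contact} with a target $B$ if the paths from $A$ to $B$ on $[0,\tau]$ are integer translates of one extremal $(\gamma,\xi)$, and the following hold along each of these paths for every $t\in[0,\tau]$:
\begin{itemize}
\item[(i)] $\partial A(t)$ is a graph with a second order Taylor expansion at $\gamma(t)$, and its mean curvature $\kappa_A(t)$ there does not depend on the translate;
\item[(ii)] for some $c>0$, $\dist(x,B(t))\ge c|x-\gamma(t)|^2$ for all $x\in A(t)$ near $\gamma(t)$.
\end{itemize}
Lemma \ref{key} below shows that, almost surely, $A$ has simple contact with $w-\tilde A$ for a.e. $w$ in the reduced boundary $\partial^*(S^0A+\tilde A)$, and that
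\begin{equation}\label{lsc}
\liminf_{j\to\infty}\frac{\Delta_j}{d_j}\ \ge\ \Lambda:=\E\int_{\partial^*(S^0A+\tilde A)}\int_0^\tau\frac{|\xi(t)|}{|\xi(\tau)|}\,\kappa_A(t)\,dt\,d\cH^{n-1}(w).
\end{equation}
The interior balls of $A(t)$ and $B(t)$ give $|\kappa_A|\le M$, and the area is at most $M$ by (\ref{cover}). So the integral converges absolutely. By (\ref{loss}), it remains to prove $\Lambda>0$.

\nit{\bf Step 4: Time reversal.} We use the slicing identity for sets $E$ of locally finite perimeter in the variables $(z_1,z')$:
\begin{equation}\label{slice}
|D_{z_1}1_E|=\int|D1_{E_{z'}}|\,dz' .
\end{equation}
Here $E_{z'}$ is the slice. The left side is surface measure on $\partial^*E$ times the length of the $z_1$-component of the unit normal.

Let $E_\circ$ be the set of $(z_0,z_1)$ for which $A$ is joined to $-\tilde A$ by a path that jumps by $z_0$ at time $0$ and by $z_1$ at time $\tau$. We take it modulo the integer pairs $(k_0,k_1)$ with $p\cdot(k_0+k_1)=0$. By Lemma \ref{ball}, it is regular, and its inner normal is $(\xi(0),\xi(\tau))$, where $(\gamma,\xi)$ is a connecting extremal. Scale $\xi$ so that this vector has length one. The slice at $z_0$ is $-(S^0(A+z_0)+\tilde A)$. By (\ref{slice}) and (A1), the contact is simple a.e. on $\partial^*E_\circ$, and
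$$
\Lambda=\E\int_{\partial^*E_\circ}\int_0^\tau|\xi(t)|\,\kappa_A(t)\,dt\,d\cH^{2n-1}.
$$

Now apply the involution
$$
(A,V_0,\tilde A,z_0,z_1)\longmapsto(\tilde A,V_0^*,A,z_1,z_0).
$$
It preserves the measure in the last integral, by (A2) and because $A,\tilde A$ are independent with the same law. It sends the connecting extremal to $(-\gamma(\tau-t),\xi(\tau-t))$, and the new forward front is $-B(\tau-t)$. Hence, almost everywhere, $\partial B(t)$ also has a second order expansion at $\gamma(t)$. Its mean curvature $\kappa_B(t)$, taken with the outer normal of $B(t)$, has the same integral as $\kappa_A(t)$. Therefore
$$
\Lambda=\frac12\,\E\int_{\partial^*E_\circ}\int_0^\tau|\xi(t)|\,\big(\kappa_A(t)+\kappa_B(t)\big)\,dt\,d\cH^{2n-1}.
$$
By (ii), $\kappa_A+\kappa_B>0$. The perimeter of $E_\circ$ is positive, so $\Lambda>0$. This proves (2).

\nit{\bf Proof of (3).} All the constants $M$ are now bounded. For $s\in[1/2,1]$, let $U_t$ be the inviscid evolution of $\Pi$ with laminar speed $s$. Extend $V$ by zero to negative times, so that $\Pi$ is itself the evolution of a half space. Lemmas \ref{ball} and \ref{width} hold for the speed $s$. Hence $U_t$ is $r$-regular and has bounded width, uniformly in $s$ and $t$.

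A test surface touching $U_t$ from outside has mean curvature at most $(n-1)/r$. So for $s=1-(n-1)d/r$, the function $1-1_{U_t}$ is a viscosity supersolution of (\ref{ge}), and $U_t\subset S^d_t\Pi$.

Over one renewal period, the set reached with speed $1$ lies within $C(1-s)$ of the set reached with speed $s$. A Minkowski sum with $\tilde A$ inherits the regularity of $\tilde A$. Thus (\ref{layer}) and (\ref{harm}) give
$$
\E\Phi(U_{(k+1)\tau})\ge\E\Phi(U_{k\tau})+\tau\oH_0-Cd .
$$
The almost sure speed of $U_t$, which exists as in (1), is therefore at least $\oH_0-Cd$. Since $U_t$ has bounded width, (3) follows. \qed

\subsection{The Key Inequality}

\begin{lem}\label{key}
Almost surely, $A$ has simple contact with $w-\tilde A$ for $\cH^{n-1}$-a.e. $w\in\partial^*(S^0A+\tilde A)$. Moreover, (\ref{lsc}) holds.
\end{lem}

\noindent Proof: We treat translations of the later flows as extra variables. In these variables, the curvature term is bounded below by a {\it linear} diffusion, which passes to weak limits.

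\nit{\bf Step 1: Extra variables.} Fix $N\ge2$, and put $q=nN$. For $z=(z_1,\dots,z_N)=(z_1,z')\in\R^q$, a {\it $z$-path} is a path that jumps by $z_i$ at time $i\tau$ and ends after the last jump. In this proof $B=-\tilde A$ is the target at time $N\tau$, and $A_j(t)=S^{d_j}_tA_j$. Consider the set of $z$ for which a $z$-path leads to $B$ from a given set at a given time. We call it
$$
E\ \text{ for $A$ at time }0,\qquad E_j(t)\ \text{ for $A_j(t)$ at time }t\le\tau,\qquad E_j'\ \text{ for $R^{d_j}A_j$ at time }\tau .
$$
These are subsets of $Z=\R^q/\{k\in\Z^q:p\cdot\sum k_i=0\}$. Put
$$
\sigma_j=d_j^{-1}\big(1_{E_j(0)}-1_{E_j'}\big)\,dz .
$$

The slice of $E$ at $z'\in[0,1)^{q-n}$ is $-(S^0A+\tilde A')$, and similarly for the other sets. Here $\tilde A'$ is the evolution of $\tilde A$ under $V_{N-1}^*,\dots,V_1^*$ with the jumps $z_N,\dots,z_2$. For each $z'$, it has law $\pi$ up to translation, and it is independent of $A_j$, $A$ and $V_0$. Hence $\Delta_j/d_j=\E\,\sigma_j(Z)$.

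Apply Lemma \ref{avoid} to the target $-\tilde A'-z_1$. Its backward sets $B(t)$ are regular with a radius depending only on $\|V_0\|$ and $\|V_1\|$. We find, for $t<t'\le\tau$, that
\begin{equation}\label{crude}
\text{each point of $E_j(t')$ is within $Md_j(t'-t)$ of $E_j(t)$, in the variable $z_1$.}
\end{equation}
By (\ref{layer}), the negative part $\sigma_j^-$ has mass at most $M(z')$ on each slice. The moments of $M(z')$ are bounded independently of $N$ and $z'$.

Let $\cO$ be the set of $z$ for which the map $(\gamma(0),\xi(0))\mapsto[\xi(\tau):\dots:\xi(N\tau)]$, formed with the jumps $z$, is an embedding. It is open and does not depend on $z_1$. The map is an embedding as soon as $N_0+1$ consecutive entries form one. By (A1), (A3) and independence, $\mathbb P(z\notin\cO)\le\epsilon_N$, where $\epsilon_N\to0$.

We will prove the following for almost every realization. The contact is simple at a.e. point of $\partial^*E\cap\cO$, and
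\begin{equation}\label{goal}
\liminf_j\sigma_j(Z)\ge\int_{\partial^*E\cap\cO}\int_0^\tau|\xi|\,\kappa_A\,dt\,d\cH^{q-1}-\int_{\{z':\,z\notin\cO\}}M(z')\,dz' .
\end{equation}
Here $\xi$ is scaled so that $\bn=(\xi(\tau),\dots,\xi(N\tau))$ is a unit vector. By Lemma \ref{ball}, $\bn$ is the inner normal of $E$.

This implies the lemma. Indeed, by (\ref{slice}), the first assertion of the lemma fails with probability at most $\epsilon_N$, for every $N$. Fatou's lemma, (\ref{slice}) and the Cauchy--Schwarz inequality then give $\liminf\Delta_j/d_j\ge\Lambda-C\epsilon_N^{1/2}$, and we let $N\to\infty$. From now on, $N$ and the realization are fixed, and constants may depend on them.

\nit{\bf Step 2: Uniqueness of the contact.} Let $\cR_t$ be the closed set of $(x,y,z)$ such that a $z$-path leads from $x$ at time $t$ to $y$. Define
$$
\Sigma=\{z\in E:\ (x,y,z)\notin\operatorname{int}\cR_0\ \text{ for all }(x,y)\in A\times B\}.
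$$
This closed set contains $\partial E$ and all limit points of the sets $\partial E_j(0)$. These sets all lie in a fixed compact part of $Z$, since $h(A_j)=h(A)=0$ and $\tilde A$ has finite width.

For $z\in\Sigma$, every $z$-path from $A$ to $B$ is an extremal. By Lemma \ref{ball}, it provides an open ball of fixed radius that is disjoint from $\Sigma$ and has inner normal $\bn$ at $z$. By (\ref{cover}), $\Sigma$ is rectifiable and has finite area. Wherever $\Sigma$ has an approximate tangent plane, $\bn$ is determined up to sign. So, for a.e. $z\in\Sigma\cap\cO$, the connecting extremal is unique up to integer translations.

Fix such a point $z^0$ and a connecting extremal $(\gamma,\xi)$, with endpoint $y_0\in B$. Put $X_0(t)=(\gamma(t),y_0)$, and use the coordinates
$$
z=z^0+\zeta+s\bn,\qquad\zeta\perp\bn .
$$
Lemma \ref{ball}, with a jump at the first or the last time, gives exterior balls for $A(t)$ at $\gamma(t)$ and for $B$ at $y_0$. The outer normals point along $\xi(t)$ and $-\xi(N\tau)$. Both sets are also $r$-regular for some $r>0$.

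\nit{\bf Step 3: A generating function.} We first exclude conjugate points. Fix $t\in[0,\tau]$. For a field $\eta\perp\xi$ on $[t,N\tau]$ with $\eta(N\tau)=0$, let
$$
I(\eta)=\frac{|\xi(t)|}{r}|\eta(t)|^2+\int_t^{N\tau}\Big(|\xi|\,|\dot\eta-DV\eta|^2-\xi\cdot D^2V[\eta,\eta]\Big).
$$
For small $\epsilon$, the curve $\gamma+\epsilon\eta+\epsilon^2\omega$ is a non-extremal path if $-2(\xi\cdot\omega)'$ exceeds the integrand by a positive constant. It starts in $A(t)$ if $-2\xi(t)\cdot\omega(t)>|\xi(t)||\eta(t)|^2/r$. If $I(\eta)<0$, both conditions can be met with $\omega(N\tau)=0$, contrary to $z^0\in\Sigma$. Hence $I\ge0$. A Jacobi field $\eta=\delta\gamma$ that vanishes at both ends is orthogonal to $\xi$ and has $I(\eta)=0$. It thus minimizes $I$, satisfies the natural boundary condition $\dot\eta(t)=0$, and is trivial.

It follows that the triples $(x,y,z)$ joined by extremals near $\gamma$ form a smooth hypersurface. The quantity $\xi\cdot\delta\gamma$ is constant between jumps, so the tangent plane is
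$$
\xi(N\tau)\cdot\delta y=\xi(t)\cdot\delta x+\sum\xi(i\tau)\cdot\delta z_i .
$$
The hypersurface is therefore a graph $s=F(X,\zeta,t)$, where $X=(x,y)$ and $F$ is smooth.

By uniqueness and compactness, every point of $\partial\cR_t$ near $(X_0(t),z^0)$ lies on this graph. The upper side lies in $\cR_t$ by Lemma \ref{ball}. The lower side does not, since $z^0\in\Sigma$. So, locally and uniformly in $t\in[0,\tau]$,
$$
\cR_t=\{s\ge F(X,\zeta,t)\}.
$$
The function $F$ has three properties.
\begin{itemize}
\item[(a)] At the base point $(X_0(t),0,t)$: $F=0$, $F_\zeta=0$ and $F_X=(-\xi(t),\xi(N\tau))$.
\item[(b)] $\cL_0(-F)=0$ in the variables $(x,t)$.
\item[(c)] $X\mapsto(F,F_\zeta)$ is an immersion at the base point.
\end{itemize}
Property (a) is read off from the tangent plane. Property (b) holds because $F$ is constant along each extremal and $-F_x$ points along its $\xi$. For (c), a vector in the kernel gives a variation of extremals that fixes, to first order, both $z$ and the direction $\bn-F_\zeta$ of $(\xi(\tau),\dots,\xi(N\tau))$. It is trivial because $z^0\in\cO$.

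Fix a small $\rho_0>0$, and define
$$
f_j(\zeta,t)=\min\Big\{F(X,\zeta,t):\ X\in\bigcup_{k\in\Z^n}(A_j(t)+k)\times(B+k),\ |X-X_0(t)|\le\rho_0\Big\},
$$
with $\min\emptyset=\infty$. The union is locally finite modulo $\Gamma$. Define $f$ in the same way with $A(t)$. By (F3) and uniqueness,
\begin{equation}\label{near}
\begin{array}{c}
\text{as $j\to\infty$ and $z\to z^0$, the endpoints of $z$-paths from $A_j(t)$ to $B$}\\
\text{tend to $X_0(t)$ modulo the translations $(k,k)$, uniformly in $t$.}
\end{array}
\end{equation}
The same is true for $A(t)$. So, in a fixed neighborhood of $z^0$ and for large $j$,
$$
E_j(t)=\{s\ge f_j(\zeta,t)\},\qquad E=\{s\ge f(\zeta)\},\qquad\Sigma=\{s=f(\zeta)\}.
$$
In particular, $f$ does not depend on $t$, and $\Sigma\cap\cO$ agrees with $\partial^*E\cap\cO$ up to a null set. When finite, these functions are uniformly semiconcave in $\zeta$, with a Lipschitz constant that is as small as we wish. Also $f_j$ is lower semicontinuous, $f_j(\cdot,0)\to f$ uniformly, and $Df(\zeta)\to0$ as $\zeta\to0$.

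\nit{\bf Step 4: The contact is simple.} Near $0$, $f$ is the minimum of finitely many semiconcave functions $f^k$, one for each product $(A(t)+k)\times(B+k)$ that contains $X_0(t)$. The graph of $f^k$ depends neither on $t$ nor on the coordinates: it bounds the set of $z$ for which a path near $\gamma$ joins $A+k$ to $B+k$. Semiconcave functions are twice differentiable a.e., and their second order jets agree a.e. on a set where their values agree. Using countably many charts, we may therefore discard a null set of points $z^0$ and assume that $f$ and all the $f^k$ have the same expansion
$$
\tfrac12Q[\zeta]+o(|\zeta|^2).
$$
Here $Q[\zeta]=Q\zeta\cdot\zeta$. The argument below applies to each product, and we write it for $k=0$.

Fix $t$, and let $T=\xi(t)^\perp\times\xi(N\tau)^\perp$. Because of the exterior balls in Step 2, the interior balls at nearby boundary points have nearly the same normals. So $\partial A(t)$ and $\partial B$ are locally parametrized, for $(u,v)\in T$, by
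$$
\gamma(t)+u-\alpha(u)\frac{\xi(t)}{|\xi(t)|^2},\qquad y_0+v+\beta(v)\frac{\xi(N\tau)}{|\xi(N\tau)|^2},
$$
where $\alpha,\beta$ are semiconcave, $\alpha=O(|u|^2)$ and $\beta=O(|v|^2)$. Every sequence $\lambda\to0^+$ has a subsequence along which $\lambda^{-2}\alpha(\lambda\,\cdot)$ and $\lambda^{-2}\beta(\lambda\,\cdot)$ converge locally uniformly, say to $\alpha_0$ and $\beta_0$. With derivatives of $F$ taken at the base point, put
$$
g(u,v)=\tfrac12F_{XX}[(u,v)]+\alpha_0(u)+\beta_0(v).
$$
Let $L\zeta$ be the orthogonal projection of $F_{X\zeta}\zeta$ on $T$. By (c), $L$ is onto.

At a minimizer $X(\zeta)$, $F_\zeta$ is a supergradient of $f^0$ at $\zeta$. Thus $F$ and $F_\zeta$ are $O(|\zeta|)$ there, and (c) gives $X(\zeta)-X_0=O(|\zeta|)$. Rescaling the minimum problem, we obtain
$$
\tfrac12(Q-F_{\zeta\zeta})[\zeta]=\min_{Y\in T}\big(g(Y)+Y\cdot L\zeta\big),
$$
and the minimum is attained for every $\zeta$. Hence the Legendre transform $g^*$ is a quadratic form. It is positive definite because $g$ is finite. The supremum defining $g^*$ is attained, necessarily at the gradient of $g^*$, and this gradient takes every value in $T$. So $g=g^{**}=\frac12K[\,\cdot\,]$, where
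\begin{equation}\label{K}
K=K(t)>0,\qquad L^\top K^{-1}L=F_{\zeta\zeta}-Q .
\end{equation}

This identity shows that $K$ is smooth in $t$, and that it depends neither on the subsequence nor on $k$. Setting $v=0$, we find $\alpha(u)=\frac12P[u]+o(|u|^2)$, with
\begin{equation}\label{P}
P[u]=K[(u,0)]-F_{xx}[u],\qquad\tr P=|\xi(t)|\,\kappa_A(t).
\end{equation}
This is (i). Since $K>0$, we have $F(X,0,t)\ge c|X-X_0|^2$ on $A(t)\times B$ near $X_0$. On the other hand, each $x'\in B(t)$ near $\gamma(t)$ satisfies $F(x',y,0,t)\le0$ for some $y\in B$ near $y_0$. Thus $C|x-x'|\ge c|x-\gamma(t)|^2$ for $x\in A(t)$ near $\gamma(t)$. This is (ii).

\nit{\bf Step 5: The limit measure.} To prove (\ref{goal}), we may assume that its left side is finite, and pass to a subsequence that attains it. Then $\sigma_j^\pm$ have bounded mass, and we may assume that they converge vaguely to measures $\sigma^\pm$. Put $\sigma=\sigma^+-\sigma^-$.

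The sets $E_j(0)$ are uniformly regular by Lemma \ref{ball}. By (\ref{crude}) and (\ref{cover}), $\sigma^-$ is carried by $\Sigma$ and gives mass at most $C\rho^{q-1}$ to a ball of radius $\rho$. So $\sigma^-\le C\cH^{q-1}|_\Sigma$. Its $z'$-marginal is at most $M(z')\,dz'$. If $\theta$ is the density of $\sigma$ with respect to $\cH^{q-1}|_\Sigma$, it follows that
$$
\liminf_j\sigma_j(Z)\ge\int_{\Sigma\cap\cO}\theta\,d\cH^{q-1}-\int_{\{z':\,z\notin\cO\}}M(z')\,dz' .
$$
It remains to show $\theta(z^0)\ge\int_0^\tau\tr P\,dt$. By the differentiation theorem for measures, we may assume that $\sigma-\theta(z^0)\cH^{q-1}|_\Sigma$ has total variation $o(\rho^{q-1})$ in $z^0+\Ball_\rho$.

We first check that the enlargement in $R^d$ plays no role near $z^0$. A point of $E_j'\setminus E_j(\tau)$ stays in $E_j(0)$ when $z_1$ is moved by $\delta(d_j)$ in any direction. Since $\xi(\tau)\ne0$, it satisfies $s\ge f_j(\zeta,0)+c\,\delta(d_j)$. The mass bound on $\sigma_j^+$ gives, on a small ball,
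$$
\int\min\big\{(f_j(\zeta,\tau)-f_j(\zeta,0))_+,\ c\,\delta(d_j)\big\}\,d\zeta\le Cd_j .
$$
The integrand is Lipschitz, so it is at most $Cd_j^{1/q}$, which is much smaller than $\delta(d_j)$. Hence $E_j'=E_j(\tau)$ near $z^0$. By (\ref{crude}), after shrinking the neighborhood, $f_j+Cd_jt$ is nondecreasing in $t$. So $f_j(\cdot,t)\to f$ uniformly in $\zeta$ and $t$. For a test function $\chi(\zeta)\ge0$ with small support, integrating near $z^0$ gives
\begin{equation}\label{sig}
\int\chi\,d\sigma=\lim_j\frac1{d_j}\int\chi(\zeta)\big(f_j(\zeta,\tau)-f_j(\zeta,0)\big)\,d\zeta .
\end{equation}

\nit{\bf Step 6: A linear differential inequality.} Since $L$ is onto, there are linear maps $J(t):\xi(t)^\perp\to\bn^\perp$, smooth in $t$, with $LJu=-K(u,0)$. For an orthonormal basis $e_i$ of $\xi(t)^\perp$, define at the base point
$$
a(t)=\sum_iJe_i\otimes Je_i,\qquad b(t)=-\sum_i\big(F_{\zeta\zeta}[Je_i]+2e_i\cdot F_{x\zeta}Je_i+F_{xx}[e_i]\big).
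$$
By (\ref{K}), both $(Q-F_{\zeta\zeta})[Je_i]$ and $e_i\cdot F_{x\zeta}Je_i$ equal $-K[(e_i,0)]$. So (\ref{P}) gives
\begin{equation}\label{exact}
\tr(aQ)+b=\tr P .
\end{equation}
Given $\epsilon>0$, we claim that for small $|\zeta|$ and large $j$,
\begin{equation}\label{lin}
\partial_tf_j\ge d_j\big(\tr(a(t)D^2f_j)+b(t)-\epsilon\big)\qquad\text{in the viscosity sense.}
\end{equation}

Let $\varphi$ touch $f_j$ from below at $(\zeta_1,t_1)$, and let $(x_1,y_1)\in(A_j(t_1)+k)\times(B+k)$ be a minimizer. Then $D\varphi=F_\zeta$ at this point. By (\ref{near}), $(x_1,y_1)$ is close to $X_0(t_1)$. Choose a rotation $O$ close to the identity that maps $F_x^\perp$, taken at this point, onto $\xi(t_1)^\perp$. Extend $J(t_1)$ by zero along $\xi(t_1)$, and put
$$
\zeta(x)=\zeta_1+J(t_1)O(x-x_1),\qquad\phi(x,t)=\varphi(\zeta(x),t)-F(x,y_1,\zeta(x),t).
$$
For $x\in A_j(t)+k$ we have $F\ge f_j\ge\varphi$ locally, so $\phi\le0$. At $(x_1,t_1)$ we have $\phi=0$ and $D\phi=-F_x$, and $\cL_0\phi=\varphi_t$ by (b). Now (F2) gives
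$$
\varphi_t\ge d_j\sum_iD^2\phi[O^{-1}e_i]\ge d_j\big(\tr(a(t_1)D^2\varphi)+b(t_1)-\epsilon\big).
$$
The coefficient of $D^2\varphi$ here is exactly $a(t_1)$; the error comes only from derivatives of $F$. This proves (\ref{lin}).

Inequality (\ref{lin}) is linear with smooth coefficients, so it also holds in the sense of distributions. Indeed, inf-convolution in $t$ makes $f_j$ semiconcave in $(\zeta,t)$. The inequality then holds a.e., with an error that tends to zero in $L^1$ as the regularization is removed, and the singular part of the Hessian is nonpositive. Since $f_j+Cd_jt$ is nondecreasing, we may integrate up to $t=0$ and $t=\tau$. By (\ref{sig}) and the uniform convergence of $f_j$,
$$
\int\chi\,d\sigma\ge\int_0^\tau\!\!\int\Big(f\,\tr(aD^2\chi)+(b-\epsilon)\chi\Big)\,d\zeta\,dt .
$$
Replace $\chi$ by $\rho^{1-q}\chi(\zeta/\rho)$, with $\int\chi=1$, and let $\rho\to0$. The left side tends to $\theta(z^0)$. By the expansion of $f$ and (\ref{exact}), the right side tends to $\int_0^\tau(\tr P-\epsilon)\,dt$. Letting $\epsilon\to0$ proves (\ref{goal}). \qed

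\begin{rmk}\label{strain}
Theorem \ref{main1} also holds for the law $s_l=1-d\kappa+\beta d\,\nu\cdot DV\nu$, with or without the cutoff $(\cdot)_+$. Here $\nu$ is the outer normal and $\beta\in\R$ is fixed. The strain term changes only the constants in Lemma \ref{avoid} and in parts (1) and (3). In Step 6 it replaces $\kappa_A$ by $\kappa_A-\beta\,\nu\cdot DV\nu$. The new term changes sign under $V_0\mapsto V_0^*$, so it contributes nothing to $\Lambda$. The cutoff preserves the inequalities used in Lemma \ref{avoid} and in (3). In Step 6 it is inactive for large $j$, because $D^2\varphi\le F_{\zeta\zeta}$ bounds the curvature of the test surface from above.
\end{rmk}

\section{Proof of Theorem \ref{main2}}

Embeddings of a compact manifold form an open set in $C^1$, and the map in (A3) depends continuously on the flows. So it suffices to find one finite sequence of flows in the support for which this map is an embedding.

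Given a unit vector $\nu$, call $k\in\Z^n$ {\it good} if $0<|k|<3$, $k$ is not parallel to $\nu$, and $\tau k\cdot\nu\notin\Z\setminus\{0\}$.

\begin{lem}\label{good}
The good vectors generate $\Z^n$, and one of them satisfies $2\tau k\cdot\nu\notin\Z$.
\end{lem}

\noindent Proof: Let $e_i$ be the standard basis. Since $4\tau^2\notin\Z$, there is $j$ with $2\tau\nu_j\notin\Z$. If $\nu=\pm e_j$, use $e_i$ and $e_i+e_j$ for $i\ne j$. Otherwise $e_j$ is good. For each $i\ne j$, at least two of the vectors $k=e_i+le_j$, $-1\le l\le2$, have $\tau k\cdot\nu\notin\Z$. At most one of them is parallel to $\nu$, so one is good. \qed

\noindent{\bf Step 1.} For each $k$ with $0<|k|<3$ and each $a$ in an orthonormal basis of $k^\perp$, use the four consecutive flows
$$
\epsilon a\sin(2\pi k\cdot x+l^2),\qquad l=0,1,2,3 .
$$
They lie in the support by (A1). Concatenate all these groups. Start an extremal at $(x,\nu)$, and apply the linear change of coordinates that keeps $\xi(0)$ and replaces the other entries by the increments of $\xi$ divided by $\epsilon$. By (\ref{char}), the resulting map converges in $C^1$ as $\epsilon\to0$. The limit has the entries $\nu$ and
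$$
-2\pi\tau\,(a\cdot\nu)\,\frac{\sin(\beta/2)}{\beta/2}\,\cos(\alpha+l\beta+l^2)\,k .
$$
Here $\beta=2\pi\tau k\cdot\nu$ and $\alpha=2\pi k\cdot(x+\bar t\nu)$, where $\bar t$ is the midpoint of the first period of the group. For good $k$ and a suitable $a$, the factor in front of the cosine is nonzero. It is enough to show that this limit map is an embedding.

\nit{\bf Step 2.} Suppose that $(x,\nu)$ and $(x',\nu')$ have the same image. Then $\nu'=\pm\nu$. If $\nu'=\nu$, then for each good $k$ and all $l$,
$$
\sin\frac{\alpha-\alpha'}2\ \sin\Big(\frac{\alpha+\alpha'}2+l\beta+l^2\Big)=0 .
$$
The second factor cannot vanish for all of $l=0,1,2$, since $2\notin\pi\Z$. Hence $k\cdot(x-x')\in\Z$, and $x=x'$ in $\T^n$ by Lemma \ref{good}. If $\nu'=-\nu$, then instead
$$
\sin\Big(\frac{\alpha-\alpha'}2+l\beta\Big)\ \sin\Big(\frac{\alpha+\alpha'}2+l^2\Big)=0 .
$$
The second factor vanishes for at most one $l$, so the first vanishes for two consecutive values of $l$. Thus $\beta\in\pi\Z$ for every good $k$, contrary to Lemma \ref{good}. So the map is injective.

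A tangent vector in the kernel of its differential has $\delta\nu=0$ and $(k\cdot\delta x)\sin(\alpha+l\beta+l^2)=0$ for all good $k$ and all $l$. As before, this forces $\delta x=0$. This proves (A3).

\nit{\bf Step 3.} For the Gaussian flow, a translation rotates each pair $(a_k,b_k)$, and the reversal changes the sign of $b_k$. Both preserve the law, which gives (A1) and (A2). The moment condition follows from Fernique's theorem. The support is a linear space that contains all divergence free waves with $0<|k|<3$. \qed

\end{document}
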